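\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

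\begin{document}
\title{Zero-Free and Optimal Reduced Representatives of Permutations of Binary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation polynomial of $\F_{2^n}$ lifts to permutations of Galois rings precisely when its formal derivative has no zero in the field. Fukui showed that every quadratic almost perfect nonlinear (APN) permutation in odd dimension $n\ge5$ has a linear equivalent whose reduced polynomial has a zero-free, two-to-one derivative. We prove that a zero-free derivative can be reached from every permutation of $\F_{2^n}$, whatever its algebraic degree and differential uniformity, and for every $n$. The only exceptions are the APN permutations of $\F_8$. For quadratic permutations we also determine the smallest attainable fibres of a zero-free derivative: they have $\max(2,2^k)$ elements, where $k$ is the dimension of the space of linear structures. Fukui's theorem is a special case. Almost all permutations have no equivalent with a two-to-one derivative, so the statement on fibres does not extend to arbitrary degree. For $n\ge4$ the proofs use neither a classification of permutations nor a machine computation.
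\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{permutation} $f$ of $F=\F_{2^n}$ is given by a unique polynomial $\red(f)$ of degree less than $2^n$. Lifting the coefficients to a Galois ring $\GR(2^\nu,n)$, $\nu\ge2$, produces a permutation of the ring if and only if the formal derivative $\red(f)'$ has no zero on $F$~\cite[Theorem~2]{RS}. Familiar permutations, such as the nonlinear power maps, fail this test. The test is sensitive to coordinates, however. Replacing $f$ by $L\circ f\circ A$, with $L$ and $A$ invertible and $\F_2$-linear, keeps the differential and Walsh spectra and changes the derivative.

Fukui~\cite{Fukui} proved that if $f$ is a quadratic almost perfect nonlinear (APN) permutation and $n\ge5$ is odd, then some such replacement has a derivative that is zero-free and two-to-one. Permutations of higher algebraic degree are listed there as an open case. We consider the question without any of these hypotheses.

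\begin{quote}
\emph{Which permutations of $\F_{2^n}$ have a linear equivalent with a zero-free derivative, and how small can the fibres of that derivative be?}
\end{quote}

We answer the first part for all permutations and the second for all quadratic ones.

\subsection{Main result}

An element $y$ is a \emph{linear structure} of $f$ if $f(x+y)+f(x)$ is independent of $x$. The linear structures form an $\F_2$-subspace. We call a permutation $P$ \emph{optimal} if $\red(P)'$ has no zero on $F$ and takes each of its values exactly twice. This is the definition of~\cite{Fukui} without the requirement that $P$ be quadratic and APN.

\begin{mainthm}
Let $n\ge1$ and let $f$ be a permutation of $\F_{2^n}$. If $n=3$, assume that $f$ is not APN.
\begin{enumerate}
\item[(a)] There are invertible $\F_2$-linear maps $L,A$ such that $\red(L\circ f\circ A)'$ has no zero on $\F_{2^n}$.
\item[(b)] Suppose that $f$ is quadratic and that its space of linear structures has dimension $k$. Then $L$ and $A$ in (a) can be chosen so that every nonempty fibre of $\red(L\circ f\circ A)'$ has exactly $\max(2,2^k)$ elements. No choice in (a) gives a smaller nonempty fibre.
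\end{enumerate}
\end{mainthm}

The excluded case is a true exception. Exhaustive searches by Stone and by Fukui show that the derivative of every APN permutation of $\F_8$ has a zero; see~\cite[Section~VII]{Fukui}. We therefore obtain two characterizations.

\begin{corollary}\label{cor:ring}
Let $\nu\ge2$. A permutation of $\F_{2^n}$ is linearly equivalent to a map whose reduced representative lifts to a permutation polynomial of $\GR(2^\nu,n)$ if and only if it is not an APN permutation of $\F_8$.
\end{corollary}

\begin{corollary}\label{cor:opt}
A quadratic permutation of $\F_{2^n}$ has an optimal linear equivalent if and only if it has at most one nonzero linear structure and is not an APN permutation of $\F_8$.
\end{corollary}

Corollary~\ref{cor:ring} covers every APN permutation with $n\ne3$, including the Kasami, Welch, Niho, Dobbertin and inverse maps and the six-dimensional permutation of~\cite{BDMW}. For $n\ge2$ an APN map has no nonzero linear structure, so Corollary~\ref{cor:opt} contains the main theorem of~\cite{Fukui}. The quadratic hypothesis cannot simply be deleted from Corollary~\ref{cor:opt} (Proposition~\ref{prop:random}). We do not decide whether every APN permutation of higher degree has an optimal equivalent.

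\subsection{Method}

Fix $f$ and the input map $A$, and put $q=2^n$. Each of the $q$ values of $\red(L\circ f\circ A)'$ is an $F$-linear function of $L$, represented by a vector $v_x\in F^n$.

\emph{The output} (Section~\ref{sec:output}). We show that a suitable $L$ exists as soon as no $v_x$ is zero. This requires an invertible map outside $q$ hyperplanes, and $q-2$ hyperplanes can already cover all invertible maps. Using the Dickson invariants, we attach a quadratic form to any cover by at most $q$ hyperplanes. The form forces the cover into one of four shapes, and none of them can come from a permutation.

\emph{The input} (Section~\ref{sec:input}). Up to scalars, the inputs $A$ form a hypersurface section of a smooth projective curve, and those with $v_x=0$ are base points of a linear system on the curve. We bound the base locus by induction along a flag of subspaces. The proportion of inputs with $v_x=0$ turns out to be less than $1/q$, so some input works for all $x$.

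\emph{The fibres} (Section~\ref{sec:quad}). For quadratic $f$ with $k\ge1$, the description of covers applies a second time. For $k=0$ we estimate two moments of the size of the kernel of the linear part of the derivative.

\subsection{Relation to previous work}

R{\o}njom and Sandrib~\cite[Conjecture~2]{RS} conjectured that APN permutation polynomials never lift to permutations of Galois rings. Reduced counterexamples were found by Stone (see~\cite{Fukui}) and by Zhang and Haobo (see~\cite{BS}). Bartoli and St\u{a}nic\u{a}~\cite{BS} constructed infinite families in Gold classes. The most general earlier statement known to us is that of~\cite{Fukui}. Its proof relies on the almost bent property and, for $n=5,7$, on classifications and computer certificates. The sequel~\cite{Fukui2} studies the lifts of a fixed optimal quadratic APN permutation. Table~\ref{tab:prior} gives the comparison.

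\begin{table}[t]\centering\small
\caption{Existence of linear equivalents with a zero-free derivative.}\label{tab:prior}
\begin{tabular}{@{}llll@{}}
\toprule
Source & Permutations & Dimensions & Derivative\\
\midrule
\cite[Thm.~2.3]{BS} & $x^5$ & odd $n\ge5$, $3\nmid n$ & equal to $1$\\
\cite[Thm.~2.4]{BS} & $x^3$ & infinitely many odd $n$ & zero-free, two-to-one\\
\cite{Fukui} & quadratic APN & odd $n\ge5$ & zero-free, two-to-one\\
this paper & all quadratic & all $n\ge4$ & zero-free, fibres of size $\max(2,2^k)$\\
this paper & all & all $n\ge4$ & zero-free\\
\bottomrule
\end{tabular}
\end{table}

Two ideas come from~\cite{Fukui}: choosing the output at a fixed input, and encoding the input of a quadratic map by a single vector $\zeta$. The variety in Section~\ref{sec:input} is the compactified Drinfeld period domain of Pink and Schieder~\cite{PS}. Our curves parametrize the roots of additive trinomials, of the kind studied by Abhyankar~\cite{Abh}. We also use Moore determinants~\cite{Moore}, Dickson invariants~\cite{Dickson}, the Schwartz--Zippel bound~\cite{Schwartz}, B\'ezout's theorem and a connectedness theorem~\cite{FL}. The new steps are Theorems~\ref{thm:covers}, \ref{thm:fixed} and~\ref{thm:input} and the estimates of Section~\ref{sec:quad}.

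\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:output} and~\ref{sec:input} prove part (a) for $n\ge4$, and Section~\ref{sec:quad} proves part (b) in the same range. Section~\ref{sec:small} treats $n\le3$ and Section~\ref{sec:cons} the corollaries. The appendix concerns random permutations.

\section{Definitions and notation}\label{sec:prelim}

\subsection{Maps of a finite field}
Put $q=2^n$ and $F=\F_q$. Let $\bar F$ be an algebraic closure and $\Tr$ the absolute trace. Maps $f$ and $L\circ f\circ A$, with $L,A$ invertible and $\F_2$-linear, are \emph{linearly equivalent}. The map $f$ is \emph{APN} if $f(x+a)+f(x)=b$ has at most two solutions whenever $a\ne0$. It is \emph{quadratic} if
\[B(x,y)=f(x+y)+f(x)+f(y)+f(0)\]
is bilinear; affine maps are included. In that case we write $B_y=B(y,\cdot)$, and the linear structures form the radical $\rad f=\{y:B_y=0\}$. See~\cite{Carlet} for background. We use the standard bound $|\GL_n(\F_2)|>q^n/4$.

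\subsection{Supports and ranks}
We write $f:V\to W$, where $V$ and $W$ are copies of $F$ regarded only as $\F_2$-spaces. Put $E=W\otimes_{\F_2}F$, an $F$-space of dimension $n$ containing $W$. The \emph{support} of $v\in E$ is the smallest subspace $\supp v\subseteq W$ with $v\in(\supp v)\otimes F$. Its dimension is the \emph{rank} $\rk v$. The vectors of rank one are thus the nonzero multiples of the nonzero elements of $W$.

Let $v^{(j)}$ be obtained by raising the coordinates of $v$, in a basis of $W$, to the power $2^j$. By the Moore determinant, any $\rk v$ consecutive vectors $v^{(j)}$ form a basis of $(\supp v)\otimes F$.

\begin{definition}
A \emph{point} is a nonzero vector of $E$ up to scalars. A \emph{line} is a two-dimensional $F$-subspace of $E$. A line is \emph{free} if it contains no vector of rank one.
\end{definition}

The $F$-dual $E^*$ is the space of all $\F_2$-linear maps $\ell:W\to F$. Let $\cG\subset E^*$ be the set of bijective ones; these are the possible output maps. Put $\ell^{(j)}(w)=\ell(w)^{2^j}$ for $w\in W$, so that
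\begin{equation}\label{eq:twist}
\ell^{(j)}(v)=\ell(v^{(-j)})^{2^j}\qquad(v\in E).
\end{equation}
For $\ell\in\cG$, the maps $\ell^{(0)},\dots,\ell^{(n-1)}$ form a basis of $E^*$. The letter $\lambda$ denotes an element of $W^*=\mathrm{Hom}(W,\F_2)\subset E^*$. We have $\lambda(v)=0$ if and only if $\lambda$ vanishes on $\supp v$. Annihilators in $E^*$ are denoted by $\perp$.

\subsection{Notation for the proof}
Until the end of Section~\ref{sec:quad}, $n\ge4$ and $f$ is a permutation. An \emph{input} is a linear bijection $A:F\to V$. For $x\in V$ put
\[g_x(a)=f(x+a)+f(x),\qquad v_x=\sum_{t\in F^\times}g_x(At)\otimes t^{-1}\in E.\]
Each $g_x$ is a bijection with $g_x(0)=0$. The vectors $v_x$ depend on $A$.

\begin{lemma}\label{lem:deriv}
For all $\ell\in E^*$ and $t\in F$, we have $\red(\ell\circ f\circ A)'(t)=\ell(v_{At})$.
\end{lemma}
\begin{proof}
For any $P:F\to F$ we have $\red(P)=\sum_uP(u)(1+(X+u)^{q-1})$, and hence
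\begin{equation}\label{eq:deriv}
\red(P)'(t)=\sum_{u\ne t}\frac{P(u)}{t+u}=\sum_{u\ne0}\frac{P(t+u)+P(t)}{u}.
\end{equation}
The second equality uses $\sum_{u\ne0}u^{-1}=0$. Take $P=\ell\circ f\circ A$.
\end{proof}

\section{The output at a fixed input}\label{sec:output}

A set of points is a \emph{cover} if every $\ell\in\cG$ vanishes on at least one of them. We describe the covers with at most $q$ points and then show that the vectors $v_x$ never form one.

\subsection{Random outputs}
For $1\le r\le n$ put
\[\epsilon_r=(-1)^r\prod_{i=1}^{r-1}(2^{n-i}-1)^{-1},\qquad p_r=\frac{1+\epsilon_r}{q},\qquad \bar p=\frac1{(q-2)(q-8)}.\]
Then $p_1=0$, and for $r\ge2$,
\begin{equation}\label{eq:pr}
\frac{q-6}{(q-2)(q-4)}=p_3\le p_r\le p_2=\frac1{q-2}.
\end{equation}

\begin{lemma}\label{lem:prob}
Let $\ell$ be uniform in $\cG$, let $v\in E$ be nonzero and let $\Lambda$ be a line.
\begin{enumerate}
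\item[(a)] $\Pr(\ell(v)=0)=p_{\rk v}$.
\item[(b)] $\Pr(\ell\in\Lambda^\perp)\le\bar p$.
\item[(c)] If $\Lambda$ is free, no nonzero linear form on $\Lambda^\perp$ vanishes on $\cG\cap\Lambda^\perp$. The same holds for forms of degree at most three if, in addition, $n\ge5$ or $\Lambda$ contains a point of rank two.
\end{enumerate}
\end{lemma}
\begin{proof}
We first recall a classical character sum. Let $r=\rk v$. In suitable bases, $\Tr\,\ell(v)=M_{11}+\dots+M_{rr}$ with $M$ uniform in $\GL_n(\F_2)$. Adding row $j>1$ to the first row changes this sum by $M_{j1}$. So in the mean of $(-1)^{\Tr\,\ell(v)}$ all terms cancel except those with first column $(1,0,\dots,0)^\top$. By induction the mean is $\epsilon_r/(q-1)$. Orthogonality of characters now gives (a) and
\[q^2\Pr(\ell\in\Lambda^\perp)=1+\sum_{u}\epsilon_{\rk u},\]
where $u$ runs over the $q+1$ points of $\Lambda$.

(b) If $\Lambda$ has at most one point of rank two, the right side is at most
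\[1+\epsilon_2+q\epsilon_4=\frac q{q-2}+\frac{64q}{(q-2)(q-4)(q-8)}\le q^2\bar p.\]
Otherwise $\Lambda$ is spanned by two points of rank two. If their supports agree, then $\Lambda$ is not free and the probability is zero. If they differ, write the points as $w_1+cw_2$ and $w_3+c'w_4$ with $w_i\in W$ and $w_3\notin\langle w_1,w_2,w_4\rangle$. Revealing $\ell(w_2),\ell(w_1),\ell(w_4),\ell(w_3)$ in this order gives the bound $\frac1{q-2}\cdot\frac1{q-8}$.

(c) For $n\ge5$, the density of $\cG\cap\Lambda^\perp$ in $\Lambda^\perp$ exceeds $\frac14(1+(q+1)\epsilon_3)>\frac16>\frac3q$, and the Schwartz--Zippel bound applies. For $n=4$, the space $\Lambda^\perp$ has $17$ one-dimensional subspaces. Each of the $15$ nonzero $w\in W$ is annihilated by exactly one of them, so at least two meet $\cG$. If $\Lambda$ has a point of rank two, the three nonzero elements of its support are annihilated by the same subspace, so at least four meet $\cG$. A nonzero binary form of degree $d$ has at most $d$ projective zeros.
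\end{proof}

\subsection{The quadratic form of a small cover}
Let $\cP$ be a cover, minimal under inclusion, with $m\le q$ points, and fix a vector for each point. By Lemma~\ref{lem:prob}(a) and~\eqref{eq:pr}, all its points have rank at least two, and $m\ge q-2$.

For $\ell\in\cG$ and $w\in W$, let $\ell_s(w)\in F[[s]]$ be the root of $T^q+sT^2+T$ with constant term $\ell(w)$. It exists and is unique by Hensel's lemma, and uniqueness makes it additive in $w$. Extend $\ell_s$ to $E$ by $F$-linearity. From $\ell_s(w)\equiv\ell(w)+s\ell_s(w)^2\pmod{s^q}$ we get
\begin{equation}\label{eq:arc}
\ell_s\equiv\ell+s\ell^{(1)}+s^3\ell^{(2)}+\dots+s^{q/2-1}\ell^{(n-1)}\pmod{s^{q-1}}.
\end{equation}
In particular $\ell_s(v)\ne0$ for $v\ne0$. With $\ord$ denoting the order in $s$, put
\[o(\ell)=\sum_{v\in\cP}\ord\ell_s(v).\]

\begin{lemma}\label{lem:Q}
There is a quadratic form $Q$ on $E^*$ with $\ord Q(\ell_s)=o(\ell)-1$ for all $\ell\in\cG$. Its restriction to $v^\perp$ is nonzero for every $v\in\cP$.
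\end{lemma}
\begin{proof}
The Dickson invariants are the forms $d_i$ of degree $q-2^i$ defined by
\[\prod_{w\in W}(T+\ell(w))=T^q+\sum_{i=0}^{n-1}d_i(\ell)T^{2^i}.\]
A nonzero common zero of $d_1,\dots,d_{n-1}$ over $\bar F$ has $d_0\ne0$, and after scaling to $d_0=1$ it lies in $\cG$. Conversely, every element of $\cG$ is a common zero. So the number of projective common zeros is $|\cG|/(q-1)=\prod_{i=1}^{n-1}(q-2^i)$, the product of the degrees. By B\'ezout's theorem they are all simple. A complete intersection ideal has no embedded components, so $(d_1,\dots,d_{n-1})$ is radical.

Fix a nonzero $w_*\in W$. The form $\Pi(\ell)=\ell(w_*)^{q-m}\prod_{v\in\cP}\ell(v)$ has degree $q$ and vanishes on $\cG$. Hence $\Pi=\sum_{i\ge1}Q_id_i$ for forms $Q_i$ of degree $2^i$, which can be taken over $F$. Put $Q=Q_1$. Since $d_1(\ell_s)=s$ and $d_i(\ell_s)=0$ for $i\ge2$,
\[\Pi(\ell_s)=s\,Q(\ell_s).\]
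This gives the first assertion. If $Q$ were divisible by the linear form $\ell(v)$ for some $v\in\cP$, we could cancel $\ell_s(v)$ and put $s=0$. Then $\cP\setminus\{v\}$ would be a cover, contrary to minimality.
\end{proof}

Let $b_Q$ be the polar form of $Q$. By~\eqref{eq:arc},
\begin{equation}\label{eq:Qexp}
Q(\ell_s)=Q(\ell)+s\,b_Q(\ell,\ell^{(1)})+s^2Q(\ell^{(1)})+O(s^3).
\end{equation}

\begin{lemma}\label{lem:orders}
Let $\Lambda$ be a free line, and assume that $n\ge5$ or that $\Lambda$ has a point of rank two. Put $M=\Lambda^\perp$ and $M'=(\Lambda^{(1)})^\perp$. Suppose that $o(\ell)\ge j$ on $\cG\cap M$. If $j\ge2$, then $Q|_M=0$. If $j\ge3$, then also $b_Q(M,M')=0$. If $j\ge4$, then also $Q|_{M'}=0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:prob}(c) to the coefficients in~\eqref{eq:Qexp}. The first is a quadratic form in $\ell$, and the third is the square of one. If $\ell=\sum t_i\ell_i$ in a basis of $M$, the second is the cubic form $\sum_{i,i'}t_it_{i'}^2\,b_Q(\ell_i,\ell_{i'}^{(1)})$, whose monomials are distinct. Finally, the $\ell_i^{(1)}$ form a basis of $M'$.
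\end{proof}

Call a line a \emph{free secant} if it is free and contains at least two points of $\cP$.

\begin{lemma}[rank at least three]\label{lem:high}
No free secant passes through a point $v\in\cP$ of rank at least three.
\end{lemma}
\begin{proof}
Put $\Lambda=\langle v,v^{(-1)}\rangle$. Then $v^{(-2)}\notin\Lambda$. The line $\Lambda$ is free: if it contained a nonzero $w\in W$, then $\Lambda=\langle v,w\rangle=\langle v^{(-1)},w\rangle$ would be stable under Frobenius. We claim that for some $\gamma\ne0$,
\begin{equation}\label{eq:square}
Q(\ell)=\gamma\,\ell(v^{(-1)})^2\qquad(\ell\in v^\perp).
\end{equation}
By Lemma~\ref{lem:Q}, it is enough to prove this for some $\gamma\in F$.

Suppose first that $n\ge5$ or $\rk v=3$. In the latter case $\Lambda$ meets $W_2\otimes F$ for any two-dimensional $W_2\subset\supp v$, so it has a point of rank two. By~\eqref{eq:twist} and~\eqref{eq:arc}, $\ord\ell_s(v)\ge3$ on $\cG\cap\Lambda^\perp$, so Lemma~\ref{lem:orders} applies with $j=3$. Since $\Lambda\cap\Lambda^{(1)}=\langle v\rangle$, we have $M+M'=v^\perp$. Thus $Q$ vanishes on the hyperplane $M$ of $v^\perp$, and $b_Q(M,v^\perp)=0$. This proves~\eqref{eq:square}.

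Suppose next that $n=\rk v=4$. Write $v=\sum c_iw_i$ in a basis of $W$, let $(c_i^*)$ be the trace-dual basis of $(c_i)$, and define $\ell\in\cG$ by $\ell(w_i)=(c_i^*)^2$. Then $\ell^{(j)}(v)=0$ for $j=0,1,2$. So $\ell,\ell^{(1)},\ell^{(2)}$ is a basis of $v^\perp$, and $o(\ell)\ge7$. Hence $Q(\ell+s\ell^{(1)}+s^3\ell^{(2)})=O(s^6)$. The six quadratic monomials in $(1,s,s^3)$ have the distinct orders $0,1,2,3,4,6$. So $Q|_{v^\perp}$ is a multiple of the square of the last coordinate. By~\eqref{eq:twist}, that coordinate is proportional to evaluation at $v^{(-1)}$, and~\eqref{eq:square} follows.

Now let $\Lambda_1$ be a free secant through $v$, and let $\ell\in\cG\cap\Lambda_1^\perp$. Then $o(\ell)\ge2$, so $Q(\ell)=0$ and $\ell(v^{(-1)})=0$. The linear case of Lemma~\ref{lem:prob}(c) gives $\Lambda_1=\Lambda$. But then $o(\ell)\ge3+1$, so $Q(\ell^{(1)})=0$. As $\ell^{(1)}\in v^\perp$, equations~\eqref{eq:square} and~\eqref{eq:twist} give $\ell(v^{(-2)})=0$. The same lemma now yields $v^{(-2)}\in\Lambda$, a contradiction.
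\end{proof}

Two points of rank two are \emph{skew} if their supports meet only in $0$.

\begin{lemma}[rank two]\label{lem:low}
A point $u\in\cP$ of rank two lies on at most two free secants and is skew to at most two points of $\cP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orders}, each free secant through $u$ gives a hyperplane of $u^\perp$ on which the nonzero quadratic form $Q|_{u^\perp}$ vanishes. There are at most two such hyperplanes.

If $v\in\cP$ is skew to $u$, then $\Lambda=\langle u,v\rangle$ is a free secant with $\Lambda\cap\Lambda^{(1)}=0$, so $M+M'=E^*$. Four points of $\cP$ on $\Lambda$ would force $Q=0$. If there are three, then $Q|_M=0$ and $b_Q(M,E^*)=0$. In that case $Q|_{u^\perp}$ is a square, and $\Lambda$ is the only free secant through $u$. The second assertion follows.
\end{proof}

\subsection{The shapes of small covers}
We use the elementary fact that pairwise intersecting two-dimensional subspaces either share a nonzero vector or lie in one three-dimensional subspace.

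\begin{theorem}[small covers]\label{thm:covers}
Let $n\ge4$ and let $\cP$ be a minimal cover with $m\le q$ points. Then $m\ge q-2$, and one of the following holds.
\begin{enumerate}
\item[(i)] All points but at most one have support in a fixed three-dimensional subspace of $W$.
\item[(ii)] All points have rank two, and their supports contain a fixed $w_0\ne0$.
\item[(iii)] $m=q$ and $\cP=\{v+cw_0:c\in F\}$ for some $v\in E$ and nonzero $w_0\in W$.
\item[(iv)] $m=q$ and $\cP=\{v+w:w\in W\}$ for some $v\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Case 1: some $v\in\cP$ has rank at least three.} By Lemma~\ref{lem:high}, every other point can be written as $v+cw$ with $c\in F^\times$ and $0\ne w\in W$. Call it \emph{outer} if $\supp v+\langle w\rangle$ has dimension at least four. If at most one point is outer, then $\rk v=3$ and (i) holds.

An outer point $u=v+cw$ has rank at least three. Let $u_1=v+c_1w_1$ be a point of $\cP$ other than $u$ and $v$. By Lemma~\ref{lem:high}, some combination $\alpha u+\alpha_1u_1$ equals a nonzero $w_2\in W$. If $\alpha\ne\alpha_1$, then $\supp v\subseteq\langle w,w_1,w_2\rangle$, which is impossible as $u$ is outer. So $cw+c_1w_1$ has rank one, that is, $c=c_1$ or $w=w_1$.

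Suppose that there are two outer points. Their pairs $(c,w)$ agree in exactly one entry. Every other pair agrees with each of them in some entry, so it has that same common entry. After rescaling $v$, the set $\cP$ is therefore contained in a family as in (iii) or (iv). Each $\ell\in\cG$ annihilates exactly one of the $q$ vectors of such a family. Each of these vectors has rank at least two, so it is annihilated by some $\ell\in\cG$. Hence they are distinct points and all belong to $\cP$.

\emph{Case 2: all points have rank two.} If no two are skew, then (i) or (ii) holds. Suppose that $u,v\in\cP$ are skew, with supports $S,T$. By Lemma~\ref{lem:low}, at least $m-4\ge10$ points are skew to neither. Each has a support $\langle a,b\rangle$ with $0\ne a\in S$ and $0\ne b\in T$. Place it in the cell $(a,b)$ of a $3\times3$ array.

A cell holds at most three points. Indeed, its points lie on distinct lines through $u$. If such a line is not free, it passes through one of the two elements of $S+\langle b\rangle$ outside $S\cup\langle a,b\rangle$. At most one of the lines is free, because $\langle u,v\rangle$ is a further free secant through $u$.

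The occupied cells therefore do not lie in a single row or column, and we may number them so that $(1,1)$ and $(2,2)$ are occupied. Points in different rows and different columns are skew. By Lemma~\ref{lem:low}, the seven cells other than $(1,2)$ and $(2,1)$ hold at most four points in total. These two cells then hold three points each. They are skew to each other, which contradicts Lemma~\ref{lem:low}.
\end{proof}

\subsection{The criterion at a fixed input}

\begin{lemma}[component derivatives]\label{lem:comp}
For every input $A$, the following hold.
\begin{enumerate}
\item[(a)] If $0\ne\lambda\in W^*$, then $\lambda(v_x)=0$ for at most $q/2-2$ values of $x$.
\item[(b)] There is no $w_0\ne0$ such that $\rk v_x=2$ and $w_0\in\supp v_x$ for $q-2$ values of $x$.
\item[(c)] If all $v_x$ lie in a line that is not free, then two of them are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\varphi_\lambda=\red(\lambda\circ f\circ A)=\sum_ea_e(\lambda)X^e$. For $\lambda\ne0$ this represents a balanced Boolean function. Hence $a_{q-1}=0$ and $a_{2e\bmod(q-1)}=a_e^2$ for $0<e<q-1$. Since $\varphi_\lambda$ is not constant, some odd exponent occurs. Thus $\varphi_\lambda'=R(X^2)$ with
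\[0\ne R(Y)=a_{q-3}Y^{q/2-2}+a_{q-3}^2Y^{q/2-3}+\cdots.\]
With Lemma~\ref{lem:deriv} this proves (a). It also shows that if $\varphi_\lambda'$ has exactly $q/2-2$ zeros in $F$, the sum of their squares is $a_{q-3}(\lambda)$.

(b) Suppose that $\supp v_x=\langle w_0,w_x\rangle$ has dimension two for all $x$ in a set $J$ of size $q-2$. Let $\lambda$ range over the nonzero elements of $W^*$ with $\lambda(w_0)=0$. The average number of $x\in J$ with $\lambda(v_x)=0$ is
\[(q-2)\,\frac{q/4-1}{q/2-1}=q/2-2.\]
By (a), every such $\lambda$ attains this number, so
\[a_{q-3}(\lambda)=\sum_{x\in J}\bigl(1+\lambda(w_x)\bigr)(A^{-1}x)^2.\]
The left side is additive in $\lambda$. Adding the equations for $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$ gives $\sum_{x\in J}(A^{-1}x)^2=0$. This is false, since the sum of all but two elements of $F$ is nonzero.

(c) Let the line be $\langle v,w_0\rangle$ with $w_0\in W$, and again take $\lambda$ with $\lambda(w_0)=0$. Then $\varphi_\lambda'$ is $\lambda(v)$ times a fixed polynomial, so $a_e(\lambda)=\lambda(v)\alpha_e$ for odd $e$, with $\alpha_e$ independent of $\lambda$. By (a), $\lambda(v)\ne0$ for $\lambda\ne0$, so $\lambda(v)$ takes $2^{n-1}$ values.

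Suppose that one of these $\varphi_\lambda$ has an exponent of binary weight at least two. Cyclic shifts of it give odd exponents $e$ and $e'\equiv2^je\pmod{q-1}$ with $0<j<n$ and $\alpha_e\ne0$. Each value $z=\lambda(v)$ then satisfies $z\alpha_{e'}=(z\alpha_e)^{2^j}$. This equation has at most $2^{\gcd(j,n)}<2^{n-1}$ solutions in $F$, a contradiction. So $f$ is affine modulo $\langle w_0\rangle$. Its linear part has a nonzero kernel element $a$, and injectivity gives $f(x+a)=f(x)+w_0$ for all $x$. Hence $g_{x+a}=g_x$ and $v_{x+a}=v_x$.
\end{proof}

\begin{theorem}[fixed-input criterion]\label{thm:fixed}
Let $n\ge4$, let $f$ be a permutation and let $A$ be an input. There is $L\in\cG$ such that $\red(L\circ f\circ A)'$ has no zero on $F$ if and only if $v_x\ne0$ for all $x$.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lem:deriv}. If all $v_x$ are nonzero and no $L$ exists, then the $v_x$ contain a minimal cover, and Theorem~\ref{thm:covers} applies. In shape (i), some $\lambda\ne0$ annihilates at least $q-3$ of the $v_x$, contrary to Lemma~\ref{lem:comp}(a). Shapes (ii) and (iii) contradict parts (b) and (c) of that lemma. In shape (iv), the linear map $W^*\to F/\F_2$, $\lambda\mapsto\lambda(v)$, has a nonzero kernel element. This $\lambda$ annihilates $q/2$ of the points $v+w$, again contrary to (a).
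\end{proof}

\section{Universal input existence}\label{sec:input}

Let $g:V\to W$ be a bijection with $g(0)=0$. We bound the number of inputs for which $\sum_{t\ne0}g(At)\otimes t^{-1}$ vanishes. All varieties in this section are over $\bar F$.

\subsection{A curve and a surface}
Let $U\subseteq V$ have dimension $m\ge3$. In the projective space with coordinates $y_a$, $0\ne a\in U$, let $X_U$ be defined by
\begin{equation}\label{eq:X}
y_ay_b=y_{a+b}(y_a+y_b)\qquad(a\ne b).
\end{equation}
It is an integral variety of dimension $m-1$~\cite[Section~1]{PS}. Its points can be read off from~\eqref{eq:X}. Each is given by a nonzero subspace $U'\subseteq U$ and an injective $\F_2$-linear map $\iota:U'\to\bar F$, with $y_a=1/\iota(a)$ for $a\in U'$ and $y_a=0$ otherwise. At such a point, the polynomial
\begin{equation}\label{eq:c}
T\prod_{a\ne0}(1+y_aT)=T+\sum_{i=1}^mc_i(y)T^{2^i}
\end{equation}
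is additive, because its roots are simple and form the group $\iota(U')$. Here $c_i$ is the elementary symmetric form of degree $2^i-1$, and $c_{\dim U'}(y)\ne0$. Put
\[C_U=X_U\cap\{c_1=\dots=c_{m-2}=0\},\qquad S_U=X_U\cap\{c_1=\dots=c_{m-3}=0\},\]
with their reduced structures.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(a)] $C_U$ is a smooth irreducible curve, on which $c_{m-1}$ has only simple zeros.
\item[(b)] $S_U$ is an irreducible surface, smooth along $C_U$, on which $c_{m-2}$ has divisor $C_U$.
\item[(c)] If $m\ge4$ and $H$ is a hyperplane of $U$, the zero set of $z_H=\sum_{a\notin H}y_a$ on $S_U$ is $C_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a point of $C_U$ we have $\dim U'\ge m-1$. The affine cone over $X_U$ is smooth there. If $U'=U$, the values of $\iota$ on a basis are local coordinates. If $U'$ is a hyperplane, we add the coordinate $u=y_b$ for some $b\notin U'$; then $y_{b+a}=u/(1+u\iota(a))$ for $a\in U'$. In the second case $c_m=\prod y_a$ is divisible by $u^2$, so $dc_m=0$ at the point.

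Substitute $T=\iota(a)$ in~\eqref{eq:c} and differentiate. This gives $d\iota(a)=\sum_i\iota(a)^{2^i}dc_i$ for $a\in U'$. Hence $dc_1,\dots,dc_{\dim U'}$ are independent at the point. All local assertions in (a) and (b) follow.

The intersection of an irreducible projective variety of dimension $d$ with fewer than $d$ hypersurfaces is connected. This is~\cite[Theorem~2.1]{FL}, applied after a Veronese embedding. So $C_U$ is connected, and being smooth it is irreducible. Every component of $S_U$ has dimension at least two and meets $\{c_{m-2}=0\}$ in dimension at least one, so it contains $C_U$. As $S_U$ is smooth along $C_U$, there is only one component.

For (c), $z_H$ vanishes if $U'\subseteq H$. Otherwise take $b\in U'\setminus H$ and put $P(T)=\prod_{a\in U'\cap H}(T+\iota(a))$. Then $z_H=P'(\iota(b))/P(\iota(b))$, which is nonzero because $P'$ is a nonzero constant. So the zero set is $S_U\cap X_H=C_H$.
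\end{proof}

\subsection{The base locus}
Let $\cL$ be the $\bar F$-span of the linear forms $\sum_a\lambda(g(a))y_a$, $\lambda\in W^*$. Its \emph{base points} are the points with $\sum_ag(a)\otimes y_a=0$. Define
\[\mu(U)=1-\frac1{\deg C_U}\sum_{p\in C_U}\min_{\sigma\in\cL}\ord_p\sigma,\]
and put $\mu(U)=0$ if $\cL$ vanishes identically on $C_U$. Thus $\mu(U)$ is the fraction of the zeros of a general member of $\cL$ that lie outside the base locus.

\begin{lemma}[a starting subspace]\label{lem:start}
Some three-dimensional $U\subset V$ has $\mu(U)=1$.
\end{lemma}
\begin{proof}
Fix independent $a,b\in V$. Let $U\supset\langle a,b\rangle$ have dimension three, and suppose that $y\in C_U$ is a base point. The nonzero coordinates of $y$ are distinct.

If $\dim U'=2$, the functions $\lambda\circ g$ give two independent $\F_2$-relations among three distinct nonzero elements, which is impossible. So $U'=U$. The seven points $g(u)$, $0\ne u\in U$, lie in no affine plane. Hence the functions $\lambda\circ g$ and the equation $c_1=\sum y_u=0$ give at least four independent relations among the $y_u$. The $y_u$ are therefore the seven nonzero elements of a three-dimensional $\F_2$-space $\mathcal Y$.

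It follows that $T\prod(T+y_u)=T^8+c_2T^5+c_3T$ is additive. So $c_2=0$, and all $y_u$ have the same seventh power. Then $y_a+y_b+y_{a+b}\ne0$, since otherwise~\eqref{eq:X} would make $y_a/y_b$ an element of order three. This sum equals $y_d$ for some $d\in U\setminus\langle a,b\rangle$. The elements $y_a,y_b,y_{a+b},y_d$ are those on which some linear form $\psi:\mathcal Y\to\F_2$ equals $1$. Applying $\psi$ to $\sum g(u)\otimes y_u=0$ gives
\[g(d)=g(a)+g(b)+g(a+b).\]
As $g$ is injective, this determines $d$ and hence $U$. There are $2^{n-2}-1\ge3$ choices of $U$, so one of them has no base point on $C_U$.
\end{proof}

\begin{lemma}[adding one dimension]\label{lem:step}
Let $H$ be a hyperplane of $U$, where $\dim U=m\ge4$, and put $e=2^{m-2}-1$. Then $\mu(U)\ge(1-1/e)\,\mu(H)$.
\end{lemma}
\begin{proof}
Assume $\mu(H)>0$. Let $\tilde S$ be the normalization of $S_U$. It has finitely many singular points and agrees with $S_U$ near $C=C_U$. Degrees are taken with respect to the hyperplane class. Put $\delta=\deg S_U$, so that $\deg C=e\delta$. For $\sigma\in\cL$ not identically zero on $S_U$, write $\dv\sigma=\Gamma+D_\sigma$, where the Weil divisor $\Gamma$ is the fixed part of $\cL$ on $\tilde S$. All $D_\sigma$ have degree $d=\delta-\deg\Gamma$.

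\emph{Step 1: $d\ge\mu(H)\delta$.} Write $\dv z_H=\sum n_iE_i$. Then $\sum n_i\deg E_i=\delta$, and each $E_i$ maps finitely onto $C_H$ by Lemma~\ref{lem:geom}(c). A general $\sigma$ has $\mu(H)\deg C_H$ zeros on $C_H$, counted with multiplicity, that are neither base points nor images of singular points of $\tilde S$. Above these zeros, $\tilde S$ is smooth and $D_\sigma=\dv\sigma$. The local intersection numbers of $D_\sigma$ with $E_i$ at those points therefore add up to $\mu(H)\deg E_i$. No $E_i$ is a component of $D_\sigma$, so the remaining contributions to $D_\sigma\cdot\dv z_H=d$ are nonnegative. This proves the claim.

\emph{Step 2: the base locus on $C$.} The curve $C$ is not a component of any $\dv\sigma$, because $\deg C>\delta$. Choose $\sigma$ so that $D_\sigma$ shares no component with $\Gamma$. Then choose $\tau\in\cL$ that vanishes identically on no component of $D_\sigma$. At $p\in C$, let $h_\sigma,h_\tau,h$ be local equations of $D_\sigma,D_\tau,C$, and write $i_p$ for local intersection numbers. Since $\mathcal O_p/(h)$ is a discrete valuation ring,
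\[\min\{i_p(D_\sigma,C),i_p(D_\tau,C)\}=\dim\mathcal O_p/(h_\sigma,h_\tau,h)\le\dim\mathcal O_p/(h_\sigma,h_\tau)\le i_p(D_\sigma,\dv\tau).\]
The right side sums to at most $d$. Also $\Gamma\cdot C=e(\delta-d)$, since $C$ is the divisor of a form of degree $e$. Hence
\[(1-\mu(U))\,e\delta\le e(\delta-d)+d.\]
This says $\mu(U)\ge(1-1/e)d/\delta$, and Step 1 finishes the proof.
\end{proof}

\subsection{Counting inputs}

\begin{theorem}[proportion of bad inputs]\label{thm:input}
Let $n\ge4$ and let $g:V\to W$ be a bijection with $g(0)=0$. The proportion of inputs $A$ with $\sum_{t\ne0}g(At)\otimes t^{-1}=0$ is at most
\[\frac{q-8}{(q-2)(q-4)}<\frac1q.\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:step} along a flag that starts at the subspace of Lemma~\ref{lem:start}. This gives
\[\mu(V)\ge\prod_{m=4}^n\frac{2^{m-2}-2}{2^{m-2}-1}=\frac{2^{n-3}}{2^{n-2}-1},\qquad\text{so}\qquad1-\mu(V)\le\frac{q-8}{2(q-4)}.\]
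By~\eqref{eq:c}, the zeros of $c_{n-1}$ on $C_V$ are the points at which $\iota$ can be scaled to a bijection $V\to F$. Each arises as $\iota=A^{-1}$ from exactly $q-1$ inputs. By Lemma~\ref{lem:geom}(a), there are $(q/2-1)\deg C_V$ such points. The inputs to be counted give base points, of which there are at most $(1-\mu(V))\deg C_V$. Dividing gives the bound.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (a), for $n\ge4$]
Apply Theorem~\ref{thm:input} to the $q$ maps $g_x$. By the union bound, some input has $v_x\ne0$ for all $x$. Theorem~\ref{thm:fixed} provides the output.
\end{proof}

\section{Smallest fibres for quadratic permutations}\label{sec:quad}

In this section $f$ is quadratic and $k=\dim\rad f$.

\subsection{Linearization in the input}
Let $e_1,\dots,e_n$ be a basis of $V$. Write $At=\sum_i\Tr(z_it)e_i$ and put $\zeta=\sum_ie_i\otimes z_i$. If $A$ is uniform, then $(z_i)$ is a uniform ordered basis of $F$, so $\zeta$ is a uniform bijection $V^*\to F$. For $0\le i,j<n$, the congruence $2^i+2^j\equiv1\pmod{q-1}$ holds only for $i=j=n-1$. Hence $\sum_{t\ne0}\Tr(zt)\Tr(z't)/t=\sqrt{zz'}$. Writing $g_x(\sum a_ie_i)=\sum_{i\le j}a_ia_jw_{ij}$, we obtain
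\begin{equation}\label{eq:vx}
v_x=\sum_{i\le j}\sqrt{z_iz_j}\,w_{ij}.
\end{equation}
Since $g_x=g_0+B_x$, we also have
\[v_x=v_0+\beta(x),\qquad \beta(x)=\sum_iz_iB(x,e_i),\qquad\supp\beta(x)=\im B_x.\]
These formulas are a version of the linearization in~\cite[Section~IV]{Fukui}.

Up to the substitution $x=At$, the derivative is the affine map $x\mapsto\ell(v_0)+K(x)$, where $K=\ell\circ\beta$. Its nonempty fibres are the cosets of $\ker K\supseteq\ker\beta=\rad f$. If it has no zero, then $K$ is not bijective. This proves the last sentence of part (b) of the Main Theorem. It remains to attain the bound.

\subsection{Nonzero radical, and dimension four}

\begin{proposition}\label{prop:rad}
Part (b) holds if $n\ge4$ and $k\ge1$.
\end{proposition}
\begin{proof}
Take an input with all $v_x\ne0$. The $\F_2$-space $\mathcal U=\beta(V)\cup(v_0+\beta(V))$ has $2^{n-k+1}\le q$ elements. It suffices to find $\ell\in\cG$ that is injective on $\mathcal U$.

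If there is none, then $\mathcal U\setminus\{0\}$ contains a minimal cover $\cP$ with $q-2\le m\le q-1$. So $k=1$, and all nonzero elements of $\mathcal U$ but at most one represent points of $\cP$. Each vector $v_x$ occurs for two values of $x$. By Theorem~\ref{thm:covers}, $\cP$ has shape (i) or (ii). In shape (i), some $\lambda\ne0$ annihilates $v_x$ for at least $q-4$ values of $x$. In shape (ii), at least $q-2$ values of $x$ have $\rk v_x=2$ and $w_0\in\supp v_x$. Both contradict Lemma~\ref{lem:comp}.
\end{proof}

\begin{proposition}\label{prop:four}
Part (b) holds if $n=4$ and $k=0$.
\end{proposition}
\begin{proof}
A balanced quadratic Boolean function is not bent. So every nonzero form $\lambda\circ B$ has rank two and corresponds to a two-dimensional subspace of $V^*$. Any two of these subspaces meet, as otherwise the sum of the forms would have rank four. They do not lie in a three-dimensional subspace, because $k=0$. So they share a nonzero $\psi\in V^*$, and $B$ vanishes on $\ker\psi\times\ker\psi$.

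For $0\ne y\in\ker\psi$, the vector $\beta(y)$ thus has rank one, and $K(y)\ne0$. Hence $|\ker K|\le2$ for every input and every output. Any pair given by part (a) is optimal.
\end{proof}

\subsection{Two moment estimates}
Now let $n\ge5$ and $k=0$. Choose $A$ and $\ell\in\cG$ independently and uniformly, and put
\[N=\#\{x:\ell(v_x)=0\},\qquad Y=\#\{y\ne0:K(y)=0\}.\]
Let $\rho(y)$ be the rank of $B_y$, and let $m$ be the number of $y$ with $\rho(y)\ge2$. By Lemma~\ref{lem:prob}(a),
\begin{equation}\label{eq:EY}
\Ex Y=\sum_{y\ne0}p_{\rho(y)}\ge mp_3.
\end{equation}
Part (a) gives a pair with $N=0$, hence with $Y>0$, so $m>0$. Some $2\times2$ minor of $B_y$ is therefore a nonzero Boolean function of $y$ of degree at most two. Such a function has weight at least $q/4$. Thus $q/4\le m\le q-1$.

\begin{lemma}[zeros]\label{lem:EN}
$\displaystyle\Ex N-1\le\frac2{q-2}+\frac{8(q-1)q^{n-3}}{|\GL_n(\F_2)|}$.
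\end{lemma}
\begin{proof}
By~\eqref{eq:pr}, it is enough to show that for each $x$ at most $8q^{n-3}$ inputs have $v_x=0$. Put $g=g_x$ and $G(\xi)=\sum_{i\le j}\xi_i\xi_jw_{ij}$ for $\xi\in V\otimes\bar F$. By~\eqref{eq:vx}, we must bound the number of zeros of $G$ in $V\otimes F$.

On a two-dimensional subspace of $V$, the three nonzero values of $g$ are independent or have sum zero. Accordingly, the components of $G$ span all binary quadratic forms or the squares of all linear forms. In either case they have no common nonzero root.

Choose $a,b$ with $B(a,b)\ne0$, and let $U\supset\langle a,b\rangle$ have dimension three. Suppose that $G$ has a nonzero root in $U\otimes\bar F$. The root lies on no line over $\F_2$ of this projective plane, so it has three noncollinear conjugates. The conics through them form a space of dimension three. Hence $g(U)$ spans at most three dimensions and, having eight elements, is a subspace. So $B(a,b)=g(a)+g(b)+g(a+b)$ equals $g(d)$ for some $d\in U$, and injectivity gives $d\notin\langle a,b\rangle$. This determines $U$.

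We can therefore choose $U$ so that $G$ has no nonzero root in $U\otimes\bar F$. On each coset of $U\otimes F$, the equation $G=0$ is then a quadratic system in three variables with no solution at infinity. By B\'ezout's theorem it has at most eight solutions. There are $q^{n-3}$ cosets.
\end{proof}

\begin{lemma}[pairs in the kernel]\label{lem:EYY}
We have $\Ex\,Y(Y-1)\le m(m-1)\bar p+h_n\,\Ex Y$, where
\[h_n=\sum_{e\mid n,\ 1<e<n}(2^e-2)\,2^{-(e-1)(n-e)}\le\frac7{32}.\]
\end{lemma}
\begin{proof}
Let $y\ne y'$ have $\rho(y),\rho(y')\ge2$. We bound $\Pr(K(y)=K(y')=0)$.

If $\ker B_y\ne\ker B_{y'}$, fix $\ell$. The vectors $\ell\circ B_y$ and $\ell\circ B_{y'}$ of $V^*\otimes F$ have different supports, so they span a line. The values of $\zeta$ on them are $K(y)$ and $K(y')$. Lemma~\ref{lem:prob}(b), applied to $\zeta$, gives the bound $\bar p$.

If the kernels agree, fix $A$. The conditional probability is at most $\bar p$ unless $\beta(y')=c\beta(y)$ for some $c\in F$, in which case it is $p_{\rho(y)}$. Since $\beta$ is injective, $c\notin\F_2$, and $y$ and $c$ determine $y'$. Moreover, $c$ stabilizes the subspace
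\[Z=\{\lambda(\beta(y)):\lambda\in W^*\}\subset F.\]
Indeed, $Z$ is the image under $\zeta$ of the annihilator of $\ker B_y$, so it is the same for $y'$. It remains to show that the expected number of $c\notin\F_2$ with $cZ=Z$ is at most $h_n$.

The subspace $Z$ is uniform among those of dimension $\rho=\rho(y)$, and $\rho<n$ because $B(y,y)=0$. Let $c$ have degree $e$ over $\F_2$. It can stabilize $Z$ only if $e\mid\rho$, and then $e\le\rho\le n-e$. In the Gaussian coefficient $\prod_{i=1}^\rho(2^{n-\rho+i}-1)/(2^i-1)$, the factors with $e\mid i$ count the $\F_{2^e}$-subspaces. Each other factor is at least $2^{n-\rho}$. So
\[\Pr(cZ=Z)\le2^{-\rho(n-\rho)(1-1/e)}\le2^{-(e-1)(n-e)},\]
and summing over $c$ gives $h_n$. Finally $h_5=h_7=0$ and $h_6=7/32$. For $n\ge8$, separating the term $e=2$ gives $h_n\le2^{3-n}+2^{1-n/2}\le5/32$.
\end{proof}

\subsection{Existence of an optimal pair}

\begin{proposition}\label{prop:moment}
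Part (b) holds if $n\ge5$ and $k=0$. The proportion of pairs $(L,A)$ for which $L\circ f\circ A$ is optimal is at least $1/315$ for $n=5$ and at least $1/48$ for $n\ge6$.
\end{proposition}
\begin{proof}
Put
\[\Theta=3Y-2Y(Y-1)-3(N-1).\]
If $Y=0$, then $N=1$ and $\Theta=0$. If $Y=1$, then either $N=2$ and $\Theta=0$, or the pair is optimal and $\Theta=6$. Otherwise $Y\ge3$ and $\Theta\le(2Y+1)(3-Y)\le0$. So the proportion of optimal pairs is at least $\Ex\Theta/6$.

By~\eqref{eq:EY} and Lemma~\ref{lem:EYY},
\[\Ex\Theta\ge\phi(m)-3(\Ex N-1),\qquad\phi(m)=(3-2h_n)mp_3-2m(m-1)\bar p.\]
The function $\phi$ is concave, so it suffices to consider $m=q/4$ and $m=q-1$.

For $n=5$ we have $\phi(m)=13m/140-m(m-1)/360$, so $\phi(8)>1/2$ and $\phi(31)=31/105$. As $|\GL_5(\F_2)|=2^{10}\cdot31\cdot315$, Lemma~\ref{lem:EN} gives $3(\Ex N-1)\le3(\frac1{15}+\frac8{315})=\frac{29}{105}$. Hence $\Ex\Theta\ge2/105$.

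For $n\ge6$ we have $3-2h_n>2.56$ and
\[(q-1)p_3=1-\frac{q+2}{(q-2)(q-4)}>0.98,\qquad\frac{(q-2)\bar p}{p_3}=\frac{(q-2)(q-4)}{(q-6)(q-8)}<1.15.\]
Both inequalities hold at $q=64$ and improve as $q$ grows. Thus $\phi(q-1)>0.98\,(2.56-2.3)>1/4$ and $\phi(q/4)>0.245\,(2.56-0.575)>1/4$. Lemma~\ref{lem:EN} gives $3(\Ex N-1)\le\frac6{q-2}+\frac{96}{q^2}<\frac18$. Hence $\Ex\Theta>1/8$.
\end{proof}

Propositions~\ref{prop:rad}, \ref{prop:four} and~\ref{prop:moment} prove part (b) for all $n\ge4$.

\section{Dimensions one, two and three}\label{sec:small}

\begin{proof}[Proof of the Main Theorem for $n\le3$]
Translating the input translates the derivative, and translating the output leaves it unchanged. It is therefore enough to find a suitable map in each affine equivalence class. For $n\le2$ every permutation is affine. In any dimension, an affine permutation has $k=n$ and a constant derivative, and the identity has derivative $1$.

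For $n=3$ every permutation is quadratic, and there are four affine classes~\cite{Bilgin}. Besides $X$ and the APN map $X^3$, consider
\[P_1=X^6+X^5+X^4+X^3+X,\qquad P_2=X^5+X^3+X.\]
We have $P_1(x)=(x+\Tr(x^3+x))^2$. This is a permutation, because $\Tr(x^3+x)$ is invariant under $x\mapsto x+1$, and its radical is $\F_2$. The Dickson polynomial $P_2$ is a permutation since $\gcd(5,63)=1$. Its polar form satisfies $B(a,ay)=a^3z(a^2z+a^2+1)$ with $z=y^2+y$, as computed in~\cite[Section~VIII]{Fukui}. So its radical is zero, and $B_a$ has four roots when $1+a^{-2}$ is a nonzero element of trace zero.

The maps $X,P_1,P_2,X^3$ are thus distinguished by the radical and the APN property, and they represent the four classes. Finally, $P_1'=P_2'=X^4+X^2+1$ is zero-free and two-to-one on $\F_8$. A zero-free affine map of $\F_8$ cannot have smaller fibres.
\end{proof}

\section{Consequences}\label{sec:cons}

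We use two known results. First, for $\nu\ge2$ a polynomial over $\GR(2^\nu,n)$ is a permutation if and only if its reduction permutes $F$ and has a derivative without zeros on $F$~\cite[Theorem~2]{RS}. Second, the reduced representative of every APN permutation of $\F_8$ has a derivative with a zero in $\F_8$~\cite[Section~VII]{Fukui}.

\begin{proof}[Proof of Corollaries~\ref{cor:ring} and~\ref{cor:opt}]
Linear equivalence preserves the APN property. By the two results above, APN permutations of $\F_8$ have neither a liftable nor an optimal equivalent. For every other permutation, Corollary~\ref{cor:ring} follows from part (a) of the Main Theorem and the ring criterion. Corollary~\ref{cor:opt} follows from part (b), since $\max(2,2^k)=2$ exactly when $k\le1$.
\end{proof}

The same $L$ and $A$ serve for every $\nu\ge2$ and every lift of the coefficients.

\section{Concluding remarks}

Apart from the APN permutations of $\F_8$, every permutation of a binary field has a liftable reduced representative in suitable linear coordinates. For quadratic permutations, linear structures are the only further obstacle to optimality. Two questions are left open.

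\begin{itemize}
\item \emph{Optimality for APN permutations of higher degree.} The square shear of~\cite[Appendix~B]{Fukui} works for any APN permutation with $\deg\red(f)\le q/4$. Put $S=\red(f)^2$, $H=S(X+1)+S(X)$ and $T_t=\sum_{i<n}(tX)^{2^i}$, where $t\ne0$ and $\Tr(t)=0$. Then $S+T_tH$ is the reduced representative of $f(x+\Tr(tx))^2$, and its derivative $tH$ is zero-free and two-to-one. We do not know the answer in general, or even for the inverse map.
\item \emph{The proportion of good pairs.} Proposition~\ref{prop:moment} gives an absolute lower bound for quadratic permutations without nonzero linear structures. Our proof of part (a) gives no such bound for arbitrary permutations.
\end{itemize}

\appendices
\section{Most permutations have no optimal equivalent}

\begin{proposition}\label{prop:random}
With probability tending to $1$ as $n\to\infty$, a uniformly random permutation of $F$ has no nonzero linear structure, and the derivative of each of its linear equivalents has a fibre with at least three elements.
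\end{proposition}
\begin{proof}
Let $P$ be uniform. A given $y\ne0$ is a linear structure with probability $O(q^{-2})$, which proves the first assertion. There are fewer than $2^{2n^2}$ pairs $(L,A)$, and each $L\circ P\circ A$ is uniform. It therefore suffices to show that all fibres of $\red(P)'$ have size at most two with probability $o(2^{-2n^2})$.

Choose $J\subset F$ with $|J|=\lfloor q/(32n)\rfloor$ and $J\cap(J+1)=\emptyset$. For nonzero $\theta\in F^J$, equation~\eqref{eq:deriv} gives
\[\sum_{t\in J}\theta_t\,\red(P)'(t)=\sum_uc(u)P(u),\qquad c(u)=\sum_{t\in J}\theta_t(t+u)^{q-2}.\]
Outside $J\cup(J+1)$, the function $c(u)+c(u+1)$ is a nonzero rational function with at most $2|J|$ zeros. We can thus select $q/8$ pairs $\{u,u+1\}$ on which it is nonzero.

Average over the interchanges of $P(u)$ and $P(u+1)$ on these pairs. This bounds the absolute value of $\Ex(-1)^{\Tr\sum c(u)P(u)}$ by the probability that
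\[\Tr\bigl((c(u)+c(u+1))(P(u)+P(u+1))\bigr)=0\]
on all of them. Reveal the values of $P$ one at a time. At least $3q/4$ values remain available at each step, and each condition allows at most $q/2$. So the probability is at most $(2/3)^{q/8}\le q^{-|J|}$. By Fourier inversion, $(\red(P)'(t))_{t\in J}$ takes any given value with probability at most $2q^{-|J|}$.

Among $\lceil q^{2/3}\rceil$ independent uniform elements of $F$, the number of triples of equal elements has mean tending to $1/6$ and bounded second moment. So such a triple exists with probability bounded away from zero. The set $J$ contains $\Omega(q^{1/3}/n)$ disjoint blocks of this size. The required probability is therefore at most $2\exp(-\Omega(q^{1/3}/n))=o(2^{-2n^2})$.
\end{proof}

\end{document}
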